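\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of almost global existence]
{A short proof of almost global existence for some 3-D quasi-linear
wave equations with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hidano, Wang and Yokoyama on
almost global existence for a quasilinear wave equation with small
radial data in $H^2\times H^1$. The weighted space-time estimate of the
original proof is replaced by an unweighted, translation invariant
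estimate in one space dimension, which follows from two elementary
identities. Uniqueness and Lipschitz dependence on the data are obtained
from the same estimate.
\end{abstract}

\maketitle\tableofcontents

\section{Introduction}

This paper deals with real-valued, radially symmetric solutions of the
Cauchy problem
\begin{gather}
\pa_t^2\phi-\Delta\phi+h(\phi)\Delta\phi=F(\pa\phi)
\quad\mbox{in } S_T=(0,T)\times\R^3,\label{eq}\\
\phi(0,\cdot)=f,\qquad \pa_t\phi(0,\cdot)=g.\label{data}
\end{gather}
Here $h$ is a smooth function vanishing at $0$,
$\pa\phi=(\pa_t\phi,\nabla\phi)$, and
\[
F(\pa\phi)=a(\pa_t\phi)^2+b|\nabla\phi|^2
\]
with real constants $a$, $b$. Our purpose is to prove by elementary means
that small data in $H^2\times H^1$ give rise to a solution which lives
for an exponentially long time.

Without symmetry, Smith-Tataru \cite{SmT} obtained local well-posedness in
$H^s\times H^{s-1}$ for $s>2$, and the counterexamples of Lindblad
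\cite{L2}, \cite{L3} rule out $s=2$ in general. For radial data and
$h\equiv0$, the exponent $s=2$ was reached by Klainerman-Machedon \cite{KM}
locally in time, and by Hidano-Yokoyama \cite{HY} almost globally. The
quasilinear case was settled by Hidano-Wang-Yokoyama \cite{HWY}. Later
Wang \cite{W} treated radial data with $s>3/2$; at $s=2$, his theorem gives
an almost global solution in $L^\infty_tH^2$.

To state the result, we recall the norms of \cite{HWY}. Write $r=|x|$,
$\langle r\rangle=(1+r^2)^{1/2}$, and let $H^m_{\rm rad}$ be the radial
subspace of $H^m(\R^3)$. For $m=1,2$, put
\[
X_m(T)=\bigcap_{j=0}^mC^j([0,T];H^{m-j}_{\rm rad}).
\]
The first order norms are
\begin{align*}
\|\phi\|_{E_1(T)}&=\|\nabla\phi\|_{L^\infty([0,T];L^2)}
 +\|\pa_t\phi\|_{L^\infty([0,T];L^2)},\\
\|\phi\|_{Y_1(T)}^2&=\frac1{(1+T)^{1/2}}\int_{S_T}
 \frac1{r^{1/2}}\Bigl(\frac{\phi^2}{r^2}+|\pa\phi|^2\Bigr)dxdt,\\
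\|\phi\|_{Z_1(T)}^2&=\frac1{\log(2+T)}\int_{S_T}
 \frac1{r^{1/2}\langle r\rangle^{1/2}}
 \Bigl(\frac{\phi^2}{r^2}+|\pa\phi|^2\Bigr)dxdt,
\end{align*}
and the second order norms are
\begin{gather*}
\|\phi\|_{E_2(T)}=\|\phi\|_{E_1(T)}+\|\nabla\phi\|_{E_1(T)}
 +\|\pa_t\phi\|_{E_1(T)},\\
\|\phi\|_{Y_2(T)}^2=\|\phi\|_{Y_1(T)}^2+\|\pa\phi\|_{Y_1(T)}^2,\qquad
\|\phi\|_{Z_2(T)}^2=\|\phi\|_{Z_1(T)}^2+\|\pa\phi\|_{Z_1(T)}^2.
\end{gather*}
The space $Y_m(T)$ consists of the locally integrable functions whose
$Y_m(T)$ norm is finite. The main result is Theorem 1.1 of \cite{HWY}.

\begin{theorem}\label{main}
There are positive constants $A_1$, $\ep_0$, $M_1$, depending only on $a$,
$b$ and $h$, for which the following holds. Let
$(f,g)\in H^2_{\rm rad}\times H^1_{\rm rad}$ and $T>0$ satisfy
\[
\ep:=\|\nabla f\|_{H^1}+\|g\|_{H^1}\le\ep_0,\qquad T\le\exp(A_1/\ep).
\]
Then \eqref{eq}, \eqref{data} admits a solution
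$\phi\in X_2(T)\cap Y_2(T)$, and
\begin{equation}\label{bound}
\|\phi\|_{E_2(T)}+\|\phi\|_{Y_2(T)}+\|\phi\|_{Z_2(T)}\le M_1\ep.
\end{equation}
\end{theorem}

We also recover the well-posedness result, Theorem 1.2 of \cite{HWY}.

\begin{theorem}\label{lip}
The solution in Theorem \ref{main} is the only one in $X_2(T)$. Moreover,
let $T=\exp(A_1/\ep_0)$, and let $\phi$, $\tilde\phi$ be the solutions with
data $(f,g)$, $(\tilde f,\tilde g)$ as in Theorem \ref{main}. Then
\begin{equation}\label{lipest}
\|\phi-\tilde\phi\|_{E_1(T)}+\|\phi-\tilde\phi\|_{Y_1(T)}
\le L\bigl(\|\nabla(f-\tilde f)\|_{L^2}+\|g-\tilde g\|_{L^2}\bigr),
\end{equation}
where $L$ depends only on $a$, $b$ and $h$.
\end{theorem}

The inequality \eqref{lipest} is the form in which Lipschitz continuity is
proved in \cite[Section 6.2]{HWY}. Integration in time then bounds
$\|\phi-\tilde\phi\|_{L^\infty([0,T];L^2)}$ by
$\|f-\tilde f\|_{L^2}+T\|\phi-\tilde\phi\|_{E_1(T)}$. Uniqueness without
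auxiliary norms is also known from \cite{W}.

\bigskip

The proofs in \cite{HWY} and \cite{W} rest on weighted estimates of
Keel-Smith-Sogge type \cite{KSS} for variable coefficients, derived by the
multiplier method as in Metcalfe-Sogge \cite{MS}. In \cite{HWY} this takes
an energy-momentum tensor, two kinds of multipliers and a dyadic summation.
Since the weights are singular at the origin, further estimates for
translations, mollifiers and commutators are needed to prove continuity in
time and to apply the inequality to rough solutions. The argument of
\cite{W}, which is designed for lower regularity, uses in addition weighted
Littlewood-Paley theory and fractional chain rules.

These tools can be avoided by a different choice of norm. The odd function
$u=r\phi$ solves a wave equation on the line, and we measure its
derivatives in
\[
W=L^\infty_tL^2_r\cap L^\infty_rL^2_t .
\]
The two halves of this norm are controlled by the energy identity and the
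momentum identity, respectively. The averages by which $\phi$ is recovered
from $u$ are bounded on $W$, and every weighted estimate we need follows by
integrating the weight. Because $W$ itself carries no weight, it is
invariant under translations, so that difference quotients cost nothing.
It also contains $H^1$ of a strip, so that the linear estimate extends to
strong solutions by density. The only result on wave equations that we
quote is the solvability of a linear equation with smooth coefficients and
smooth data.

Several ingredients come from earlier work. Exchanging the roles of space
and time in one dimension is the classical sidewise energy method; see
Fanelli-Zuazua \cite[Section 3.2]{FZ} and Burq-Planchon \cite{BP}. Writing
$\pa\phi$ as an average of second derivatives of $r\phi$ is the idea behind
the radial estimate of \cite{KM}, and the splitting at $r=T$ in Lemma
\ref{weights} goes back to \cite{KSS}. The iteration with smoothed data, the
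pointwise bounds by $r^{-1/2}\langle r\rangle^{-1/2}$ and $r^{-1/2}$, and the
use of difference quotients for continuity in time follow \cite{HWY}. Energy
and momentum balance laws in $(t,r)$ are also used by Zhang-Zhou \cite{ZZ},
for equations with the null condition. What we contribute is the
observation that the whole argument closes in $W$.

One cannot take $T=\infty$ in general, in view of John \cite{J}. When $F=0$,
global radial solutions were constructed by Lindblad \cite{L1} for smooth
data and by Zhou-Lei \cite{ZL} for compactly supported data in
$H^2\times H^1$. Both works use the function $r\phi$, and \cite{ZL} combines
the method of characteristics with vector fields and maximal function
estimates. We do not address global existence, nor the range $s<2$.

Section 2 contains the linear estimate. In Section 3 we construct a solution
of the one-dimensional problem on the whole interval $[0,T]$, and in
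Section 4 we show that its second derivatives are continuous in time.
Theorems \ref{main} and \ref{lip} are deduced in Sections 5 and 6.

From now on $r$ ranges over $\R$, and a radial function is regarded as an
even function of $r$. For a function of $(t,r)$ we write
$\pa u=(u_t,u_r)$; for radial $\phi$, the two meanings of $|\pa\phi|$ agree.
We use $\|v\|_{H^1}^2=\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2$ and set
\[
w(r)=|r|^{-1/2}\langle r\rangle^{-1/2}.
\]
The letter $C$ stands for constants depending at most on $a$, $b$ and $h$.

\section{Space-time $L^2$ estimate}

Let $I=[t_0,t_1]$ be an interval of length $|I|>0$. For a scalar or vector
function $v$ on $I\times\R$, define
\[
\|v\|_{W(I)}=\max\Bigl\{\esssup_{t\in I}\|v(t,\cdot)\|_{L^2(\R)},\
\esssup_{r\in\R}\|v(\cdot,r)\|_{L^2(I)}\Bigr\}.
\]
This norm is invariant under the translations
$\tau_\eta v(t,r)=v(t,r+\eta)$. Its closed balls are convex and, by Fatou's
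lemma, closed in $L^2(I\times\R)$. Hence it is weakly lower semicontinuous on
$L^2(I\times\R)$. The one-dimensional Sobolev inequality, used in each
variable, gives continuous embeddings
\begin{equation}\label{trace}
H^1(I\times\R)\subset W(I),\qquad H^1(I\times\R)\subset C(I;L^2(\R)).
\end{equation}

\begin{theorem}\label{linear}
Let $\gamma$ be continuous on $I\times\R$ and $C^1$ for $r\ne0$, with
$1/2\le\gamma\le2$ and $|r|^{1/2}\pa\gamma$ bounded. For
$u\in H^2(I\times\R)$, put $G=u_{tt}-\gamma u_{rr}$ and
\[
E(t)=\frac12\int_\R(u_t^2+\gamma u_r^2)\,dr,\qquad
R=\iint_{I\times\R}\bigl(|G||\pa u|+|\pa\gamma||\pa u|^2\bigr)\,drdt.
\]
Then
\begin{gather}
|E(t)-E(t_0)|\le R\quad\mbox{for } t\in I,\label{energy}\\
\|\pa u\|_{W(I)}^2\le16\bigl(\|\pa u(t_0)\|_{L^2}^2+R\bigr).\label{West}
\end{gather}
\end{theorem}

We first record how weights and averages act on $W(I)$. Set
\[
v^*(t,r)=|v(t,r)|+\int_0^1|v(t,\theta r)|\,d\theta.
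\]

\begin{lemma}\label{weights}
For $v,v_1,v_2\in W(I)$ and $\eta\in\R$, we have
\begin{align}
\|v^*\|_{W(I)}&\le3\|v\|_{W(I)},\label{hardy}\\
\iint_{I\times\R}w|v_1||v_2|\,drdt
&\le C\log(2+|I|)\,\|v_1\|_{W(I)}\|v_2\|_{W(I)},\label{wlog}\\
\iint_{I\times\R}|r+\eta|^{-1/2}|v_1||v_2|\,drdt
&\le6|I|^{1/2}\|v_1\|_{W(I)}\|v_2\|_{W(I)}.\label{whalf}
\end{align}
\end{lemma}

\begin{proof}
Replacing $r$ by $\theta r$ multiplies the $L^2_r$ norm by $\theta^{-1/2}$ and
preserves the $L^\infty_rL^2_t$ norm. Thus \eqref{hardy} follows from
Minkowski's inequality.

Let $m\ge0$ be even and nonincreasing on $(0,\infty)$. Use the Schwarz
inequality in $t$ where $|r|<|I|$, and in $r$ where $|r|\ge|I|$. Since
$|I|m(|I|)\le\int_0^{|I|}m\,dr$, we get
\[
\iint_{I\times\R}m(r)|v_1||v_2|\,drdt
\le3\Bigl(\int_0^{|I|}m\,dr\Bigr)\|v_1\|_{W(I)}\|v_2\|_{W(I)}.
\]
The choice $m=w$ gives \eqref{wlog}. The choice $m=|r|^{-1/2}$, together with
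translation invariance, gives \eqref{whalf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By \eqref{trace} and \eqref{whalf}, all terms in \eqref{energy} and
\eqref{West} depend continuously on $u\in H^2(I\times\R)$. So we may take $u$
smooth with compact support. The density $e=(u_t^2+\gamma u_r^2)/2$ satisfies
$|\pa u|^2/4\le e\le|\pa u|^2$, and for $r\neq0$
\begin{align}
\pa_te-\pa_r(\gamma u_tu_r)
&=u_tG+\tfrac12\gamma_tu_r^2-\gamma_ru_tu_r,\label{id1}\\
\pa_t(u_tu_r)-\pa_re&=u_rG-\tfrac12\gamma_ru_r^2.\label{id2}
\end{align}
Each right-hand side has $L^1(I\times\R)$ norm at most $R$. As $\gamma$ is
locally absolutely continuous in $r$, no term arises at $r=0$ when we
integrate. Integration of \eqref{id1} over $[t_0,t]\times\R$ gives
\eqref{energy}. Integration of \eqref{id2} over $I\times(\rho,\infty)$, with
$|u_tu_r|\le2e$, gives
\[
\int_Ie(t,\rho)\,dt\le2E(t_0)+2E(t_1)+R\le4E(t_0)+3R
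\]
for every $\rho\in\R$. These two bounds imply \eqref{West}.
\end{proof}

\section{Existence}

\subsection{Preliminaries}

If $\varphi$ is radial on $\R^3$ and $v=r\varphi$, the Fourier transforms of
$\varphi$ on $\R^3$ and of $v$ on $\R$ are related by
$\rho\hat\varphi(\rho)=2\pi i\,\hat v(\rho)$. Therefore
$\varphi\mapsto r\varphi$ is an isomorphism from $H^m_{\rm rad}$ onto the odd
functions in $H^m(\R)$, with
\begin{equation}\label{iso}
\|\nabla^j\varphi\|_{L^2(\R^3)}^2=2\pi\|\pa_r^jv\|_{L^2(\R)}^2,\qquad
r\Delta\varphi=\pa_r^2v.
\end{equation}
For a function $u(t,r)$ which is odd in $r$, we write
\[
\phi=u/r,\qquad\gamma[u]=1-h(\phi),\qquad N[u]=r(a\phi_t^2+b\phi_r^2).
\]
Thus $\phi$ is a solution of \eqref{eq}, \eqref{data} in $X_2(T)$ if and only
if $u$ belongs to $\bigcap_{j=0}^2C^j([0,T];H^{2-j}(\R))$ and solves
\begin{equation}\label{1d}
u_{tt}-\gamma[u]u_{rr}=N[u],\qquad (u,u_t)(0)=(rf,rg).
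\end{equation}

Let $B_\delta(I)$ be the set of $u\in H^2(I\times\R)$ which are odd in $r$ and
satisfy $\|\pa u(t)\|_{H^1(\R)}\le\delta$ for almost every $t\in I$. For such
$u$ we have $\pa u\in C(I;L^2)$ by \eqref{trace}. Hence the bound holds for
every $t$, and $\pa u$ is weakly continuous with values in $H^1$. The
inequality $\|v\|_{L^\infty}^2\le\|v\|_{L^2}\|v_r\|_{L^2}$ then shows that
$\pa u\in C(I;L^\infty)$, that $u$ is $C^1$, and that $|\pa u|\le\delta$.

Since $u$, $u_t$ and $ru_r-u$ vanish at $r=0$, we have, for $r\ne0$,
\begin{equation}\label{average}
\phi=\int_0^1u_r(t,\theta r)\,d\theta,\qquad
\pa\phi=\int_0^1(u_{tr},\theta u_{rr})(t,\theta r)\,d\theta.
\end{equation}
The first formula extends $\phi$ continuously to $r=0$, and
$\phi\in C(I;L^\infty)$. Differentiating $u=r\phi$, we also find
\[
r\pa\phi=(u_t,\,u_r-\phi),\qquad
r\pa\phi_r=(u_{tr}-\phi_t,\,u_{rr}-2\phi_r).
\]
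It follows that
\begin{equation}\label{star}
|\phi|+|r\pa\phi|\le2(\pa u)^*,\qquad
|\pa\phi|+|r\pa\phi_r|\le3(\pa u_r)^*,
\end{equation}
and the Schwarz inequality in \eqref{average} gives
\begin{equation}\label{schwarz}
|\phi|\le|r|^{-1/2}\|\pa u(t)\|_{L^2},\qquad
|\pa\phi|\le|r|^{-1/2}\|\pa u_r(t)\|_{L^2(-|r|,|r|)}.
\end{equation}
In particular $|\phi|\le\delta$, $|r\pa\phi|\le2\delta$ and
$|\pa\phi|\le\delta|r|^{-1/2}$, so that
\begin{equation}\label{decay}
|\pa\phi|\le C\delta w.
\end{equation}

Fix $\delta_0\in(0,1]$ such that $|h|\le1/2$ on $[-\delta_0,\delta_0]$.

\begin{lemma}\label{pointwise}
Let $\delta\le\delta_0$ and $u,\tilde u\in B_\delta(I)$. Then $\gamma[u]$
satisfies the hypotheses of Theorem \ref{linear}, $N[u](t,\cdot)$ is
absolutely continuous on $\R$ for each $t$, and
\begin{align}
|\pa\gamma[u]|&\le C\delta w,&
|\gamma[u]-\gamma[\tilde u]|&\le C|r|^{-1/2}\|\pa(u-\tilde u)(t)\|_{L^2},
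\label{gam}\\
|N[u]|&\le C\delta(\pa u_r)^*,&
|N[u]-N[\tilde u]|&\le C\delta w\,(\pa u-\pa\tilde u)^*,\label{N}\\
|\pa_rN[u]|&\le C\delta w\,(\pa u_r)^*.\label{Nr}
\end{align}
\end{lemma}

\begin{proof}
The claims about $\gamma$ follow from $|\phi|,|\tilde\phi|\le\delta_0$, from
\eqref{decay}, and from \eqref{schwarz} applied to $u-\tilde u$. As $F$ is
quadratic, we have $|N[u]|\le C|r\pa\phi||\pa\phi|$ and, for $r\ne0$,
\begin{align*}
|N[u]-N[\tilde u]|&\le C(|\pa\phi|+|\pa\tilde\phi|)\,|r\pa(\phi-\tilde\phi)|,\\
|\pa_rN[u]|&\le C|\pa\phi|\,(|\pa\phi|+|r\pa\phi_r|).
\end{align*}
Now \eqref{star}, \eqref{decay} and $|r\pa\phi|\le2\delta$ give \eqref{N} and
\eqref{Nr}. For fixed $t$, the last line is at most $C((\pa u_r)^*)^2$, which
is integrable over $\R$, and $N[u]\to0$ as $r\to0$ by \eqref{schwarz}. This
proves absolute continuity across $r=0$.
\end{proof}

We can now define the successive approximations. If $\ep=0$, the solution is
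$\phi=0$, so let $\ep>0$. By \eqref{iso}, there are odd functions
$f_k,g_k\in C_0^\infty(\R)$ with
\[
(f_k,g_k)\to(rf,rg)\ \mbox{ in } H^2\times H^1,\qquad
\|f_k'\|_{H^1}^2+\|g_k\|_{H^1}^2\le\ep^2.
\]
Put $u_0=0$ and, for $k\ge1$, let $u_k$ solve
\begin{equation}\label{iter}
\pa_t^2u_k-\gamma[u_{k-1}]\pa_r^2u_k=N[u_{k-1}],\qquad
(u_k,\pa_tu_k)(0)=(f_k,g_k)
\end{equation}
on $[0,T]\times\R$. Here we use the following classical fact (see
\cite[Chapter 6]{H}). If $\gamma\ge1/2$, and if $\gamma-1$, $G$ and the initial
data are smooth with compact support, then the Cauchy problem for
$u_{tt}-\gamma u_{rr}=G$ on $[0,T]\times\R$ has a unique smooth solution, and
this solution has compact support.

\subsection{Boundedness of $\{u_k\}$}

Write $W=W([0,T])$ and
\[
\|u\|_{W_2}^2=\|\pa u\|_W^2+\|\pa u_r\|_W^2.
\]
An odd $u\in H^2([0,T]\times\R)$ with $\|u\|_{W_2}\le\delta$ belongs to
$B_\delta([0,T])$.

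\begin{lemma}\label{bounded}
There are $A_1,\ep_1>0$ such that, if $\ep\le\ep_1$ and $T\le\exp(A_1/\ep)$,
then every $u_k$ is well defined, smooth, odd and compactly supported, and
$\|u_k\|_{W_2}\le6\ep$.
\end{lemma}

\begin{proof}
Let $\delta=6\ep\le\delta_0$, and suppose that $v=u_{k-1}$ has the stated
properties. Then $v/r$ is smooth by \eqref{average}, even and compactly
supported. Hence $u=u_k$ exists, and it is odd by uniqueness. We apply
\eqref{West} to $u$, and to $u_r$, which solves
\[
(\pa_t^2-\gamma[v]\pa_r^2)u_r=\pa_rN[v]+(\pa_r\gamma[v])u_{rr}.
\]
By Lemma \ref{pointwise}, with $\tilde u=0$ in \eqref{N}, the finite number
$K=\|u\|_{W_2}$ satisfies
\begin{align*}
K^2&\le16\ep^2+C\delta\sum_{j=0}^1\int_0^T\!\!\int_\R
w\bigl((\pa\pa_r^jv)^*+|\pa\pa_r^ju|\bigr)|\pa\pa_r^ju|\,drdt\\
&\le16\ep^2+C_1\delta\log(2+T)\,(\delta^2+K^2).
\end{align*}
In the second step we used \eqref{hardy} and \eqref{wlog}. Choose
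$A_1=1/(48C_1)$ and $\ep_1=\min\{\delta_0/6,\,A_1/\log3\}$. Then
\[
C_1\delta\log(2+T)\le6C_1(\ep\log3+A_1)\le\tfrac14 .
\]
Since $16\ep^2\le\delta^2/2$, we conclude that $K\le\delta$.
\end{proof}

\subsection{Convergence of $\{u_k\}$}

\begin{lemma}\label{difference}
There is $\delta_1\in(0,\delta_0]$ with the following property. Let $|I|\le1$
and $v,\tilde v\in B_{\delta_1}(I)$. Suppose that
$u,\tilde u\in H^2(I\times\R)$ satisfy
\[
u_{tt}-\gamma[v]u_{rr}=N[v],\qquad
\tilde u_{tt}-\gamma[\tilde v]\tilde u_{rr}=N[\tilde v],\qquad
\|\tilde u_{rr}\|_{W(I)}\le\delta_1.
\]
Then
\[
\|\pa(u-\tilde u)\|_{W(I)}\le5\|\pa(u-\tilde u)(t_0)\|_{L^2}
+\tfrac12\|\pa(v-\tilde v)\|_{W(I)}.
\]
\end{lemma}

\begin{proof}
The difference $z=u-\tilde u$ solves
\[
z_{tt}-\gamma[v]z_{rr}=N[v]-N[\tilde v]
+(\gamma[v]-\gamma[\tilde v])\tilde u_{rr}.
\]
Let $K=\|\pa z\|_{W(I)}$ and $K'=\|\pa(v-\tilde v)\|_{W(I)}$; both are finite by
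\eqref{trace}. By Lemma \ref{pointwise} and $w\le|r|^{-1/2}$, the quantity $R$
of Theorem \ref{linear} for $z$ is at most
\[
C\iint_{I\times\R}|r|^{-1/2}\bigl(\delta_1(\pa v-\pa\tilde v)^*
+K'|\tilde u_{rr}|+\delta_1|\pa z|\bigr)|\pa z|\,drdt.
\]
Hence \eqref{West}, \eqref{hardy} and \eqref{whalf} yield
\[
K^2\le16\|\pa z(t_0)\|_{L^2}^2+C_2\delta_1(K^2+K'^2),
\]
with $C_2$ independent of $\delta_1$. If $C_2\delta_1\le1/5$, then
$K^2\le20\|\pa z(t_0)\|_{L^2}^2+K'^2/4$.
\end{proof}

We fix $\ep_0=\min\{\ep_1,\delta_1/7\}$, and assume from now on that
$\ep\le\ep_0$ and $T\le\exp(A_1/\ep)$.

\begin{lemma}\label{limit}
The problem \eqref{1d} has an odd solution $u\in H^2([0,T]\times\R)$ with
\begin{equation}\label{ubound}
\|u\|_{W_2}\le6\ep,\qquad\|u_{tt}\|_W\le C\ep.
\end{equation}
\end{lemma}

\begin{proof}
Let $I=[t_0,t_1]\subset[0,T]$ with $|I|\le1$, and suppose that
$\{\pa u_k(t_0)\}$ is a Cauchy sequence in $L^2$. The number
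\[
\ell=\limsup_{j,k\to\infty}\|\pa(u_j-u_k)\|_{W(I)}
\]
is finite by Lemma \ref{bounded}, and $\ell\le\ell/2$ by Lemma
\ref{difference}. So $\ell=0$, and $\{\pa u_k(t_1)\}$ is again a Cauchy
sequence. Starting from $t_0=0$, we cover $[0,T]$ in finitely many steps. As
$f_k\to rf$ in $L^2$, it follows that $u_k$ converges in
$C([0,T];H^1)\cap C^1([0,T];L^2)$ to an odd function $u$ with the required
initial data.

By \eqref{iter}, \eqref{N} and \eqref{hardy}, we have
$\|\pa_t^2u_k\|_W\le C\ep$. Thus $\{u_k\}$ is bounded in
$H^2([0,T]\times\R)$ and converges weakly there, and \eqref{ubound} follows by
lower semicontinuity. On each set $\{|r|>\rho\}$ with $\rho>0$, Lemma
\ref{pointwise} shows that $\gamma[u_k]\to\gamma[u]$ uniformly and
$N[u_k]\to N[u]$ in $L^2$. Passing to the weak limit in \eqref{iter}, we
obtain the equation in \eqref{1d} almost everywhere.
\end{proof}

\section{Regularity}

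The solution just constructed has second derivatives which are bounded in
$L^2(\R)$. We now use the translation invariance of $W$ to show that they are
continuous in time.

\begin{lemma}\label{regular}
The function $u$ of Lemma \ref{limit} belongs to $C^j([0,T];H^{2-j}(\R))$ for
$j=0,1,2$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma[u]$ and $N=N[u]$. For $\eta\ne0$, consider
\[
U=\frac{\tau_\eta u-u}{\eta}=\int_0^1\tau_{\theta\eta}u_r\,d\theta.
\]
Then $U\in H^2([0,T]\times\R)$ and $\|\pa U\|_W\le6\ep$. Since $N$ and $\gamma$
are locally absolutely continuous in $r$, the equation \eqref{1d} gives
\[
G:=U_{tt}-\gamma U_{rr}=\int_0^1\bigl(\tau_{\theta\eta}N_r
+(\tau_{\theta\eta}\gamma_r)\,\tau_\eta u_{rr}\bigr)\,d\theta.
\]
By \eqref{gam} and \eqref{Nr}, we have $|\pa\gamma|\le C\ep|r|^{-1/2}$ and
\[
|G|\le C\ep\int_0^1|r+\theta\eta|^{-1/2}
\bigl(\tau_{\theta\eta}[(\pa u_r)^*]+|\tau_\eta u_{rr}|\bigr)\,d\theta.
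\]
The last factor has $W$ norm at most $C\ep$, whatever $\theta$ and $\eta$ are.
Therefore \eqref{energy} and \eqref{whalf} imply
\[
\biggl|\Bigl[\int_\R(U_t^2+\gamma U_r^2)\,dr\Bigr]_{t=t_0}^{t=t_1}\biggr|
\le C\ep^3(t_1-t_0)^{1/2}\quad\mbox{for } 0\le t_0<t_1\le T.
\]
For every $t$ we have $\pa u(t)\in H^1$, so $\pa U(t)\to\pa u_r(t)$ in $L^2$ as
$\eta\to0$. Consequently, the $L^2(\R)$ norm of
\[
V(t)=(u_{tr},\gamma^{1/2}u_{rr})(t)
\]
is a continuous function of $t$.

We saw in Section 3.1 that $\pa u_r$ is weakly continuous in $L^2$ and that
$\gamma\in C([0,T];L^\infty)$. Hence $V$ is weakly continuous. Its norm being
continuous, $V$ is strongly continuous, and so $\pa u\in C([0,T];H^1)$.
Finally, $N$ is continuous for $r\ne0$, and
$|N|\le C\ep^2\langle r\rangle^{-1}$ by \eqref{decay}. By dominated
convergence, $u_{tt}=\gamma u_{rr}+N\in C([0,T];L^2)$.
\end{proof}

\section{Almost global existence}

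It remains to return to three dimensions.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{limit} and \ref{regular}, $\phi=u/r$ is a solution of
\eqref{eq}, \eqref{data} in $X_2(T)$. To estimate it, suppose that a function
$\psi$ on $S_T$, not necessarily radial, satisfies
\[
|\psi|+|x||\pa_{t,x}\psi|\le P(t,|x|).
\]
In polar coordinates, the integrals which define $\|\psi\|_{Y_1(T)}^2$ and
$\|\psi\|_{Z_1(T)}^2$ are at most
\[
4\pi\int_0^T\!\!\int_0^\infty r^{-1/2}P^2\,drdt\quad\mbox{and}\quad
4\pi\int_0^T\!\!\int_0^\infty wP^2\,drdt,
\]
respectively, and $\|\pa_{t,x}\psi(t)\|_{L^2(\R^3)}\le C\|P(t)\|_{L^2(\R)}$.
Thus \eqref{wlog} and \eqref{whalf} give
\begin{equation}\label{transfer}
\|\psi\|_{E_1(T)}+\|\psi\|_{Y_1(T)}+\|\psi\|_{Z_1(T)}\le C\|P\|_W.
\end{equation}
For $\psi=\phi$, we can take $P=2(\pa u)^*$ by \eqref{star}. Next, we have
\[
|\pa_{t,x}^2\phi|^2=\phi_{tt}^2+2\phi_{tr}^2+\phi_{rr}^2+2r^{-2}\phi_r^2,
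\qquad r\phi_{tt}=u_{tt}.
\]
So if $\psi$ is any first derivative of $\phi$ in $(t,x)$, then \eqref{star}
allows $P=|u_{tt}|+C(\pa u_r)^*$. In both cases $\|P\|_W\le C\ep$, by
\eqref{hardy} and \eqref{ubound}. This proves \eqref{bound}, and in particular
$\phi\in Y_2(T)$.
\end{proof}

\begin{remark}
The proof bounds the solution on almost every cylinder $|x|=\rho$, with no
factor growing in $T$:
\[
\int_0^T\bigl(\phi^2+\langle\rho\rangle^2|\pa\phi|^2
+\rho^2|\pa_{t,x}^2\phi|^2\bigr)(t,\rho)\,dt\le C\ep^2.
\]
The logarithm enters only through the integral $\int_0^Tw\,dr$.
\end{remark}

\section{Continuous dependence on the data}

Lemma \ref{difference} was proved for functions in $H^2(I\times\R)$, so it
applies directly to the solutions.

\begin{proof}[Proof of Theorem \ref{lip}]
Let $u$ be the solution from Lemma \ref{limit}, or $u=0$ if $\ep=0$. Let
$\psi\in X_2(T)$ be any solution with the same data, and put $v=r\psi$. Denote
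by $t_0$ the largest time such that $(v,v_t)=(u,u_t)$ on $[0,t_0]$, and
suppose $t_0<T$. Since $\|\pa v(t_0)\|_{H^1}\le6\ep<\delta_1$, continuity gives
$v\in B_{\delta_1}(I)$ on a short interval $I=[t_0,t_1]$. Lemma
\ref{difference}, with $u$ in the roles of $\tilde u$ and $\tilde v$, yields
\[
\|\pa(v-u)\|_{W(I)}\le\tfrac12\|\pa(v-u)\|_{W(I)}.
\]
Hence $v=u$ on $I$, contrary to the choice of $t_0$. This proves uniqueness.

Now let $T=\exp(A_1/\ep_0)$ and $z=r(\phi-\tilde\phi)$. Both $r\phi$ and
$r\tilde\phi$ have $W_2$ norm at most $6\ep_0$. By Lemma \ref{difference},
\[
\|\pa z\|_{W(I)}\le10\|\pa z(t_0)\|_{L^2}
\]
for every $I=[t_0,t_1]\subset[0,T]$ with $|I|\le1$. Applying this on
consecutive intervals and summing, we get
$\|\pa z\|_W\le10^{T+2}\|\pa z(0)\|_{L^2}$. The estimate \eqref{lipest} follows
from \eqref{transfer} with $P=2(\pa z)^*$, together with \eqref{hardy} and
\eqref{iso}.
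\end{proof}

\end{document}
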